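\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Infinite-dimensional manifolds]{The complexity of the homeomorphism relation of infinite-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergfalk and Smythe asked for the Borel complexity of the homeomorphism relation of connected separable infinite-dimensional manifolds, regarded as open subsets of the Hilbert space. We prove that this relation is Borel bireducible with the isomorphism of countable graphs, and that its full complexity appears among manifolds which have the same $n$-type for every $n$. We obtain the same complexity for Hilbert cube manifolds, and hence for the shape equivalence of compacta. In connection with another question of these authors, we show that the classification of manifolds with a prescribed Borel group of transition maps need not be reducible to any orbit equivalence relation.
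\end{abstract}
\maketitle

\section{Introduction and main results}

Suppose that $E$ and $F$ are equivalence relations on standard Borel spaces $X$ and $Y$. A \emph{Borel reduction} of $E$ to $F$ is a Borel map $f:X\to Y$ such that two points are $E$-equivalent exactly when their images are $F$-equivalent. If reductions exist in both directions, the relations are \emph{Borel bireducible}. A relation is \emph{classifiable by countable structures} if it has a Borel reduction to the isomorphism of countable structures in some countable language. The isomorphism of countable graphs is the most complex relation of this kind \cite{fs}. We refer to \cite{gao} for the general theory.

Topological classification problems often lie above this level. The homeomorphism of compact metrizable spaces is a universal orbit equivalence relation \cite{zielinski}, and so is the homeomorphism of compact absolute retracts \cite{kv}. For manifolds, the answer depends on the category. Hjorth and Kechris \cite{hk} proved that complex manifolds of dimension at least two are not classifiable by countable structures up to biholomorphism. On the other hand, the homeomorphism of surfaces is bireducible with graph isomorphism, see Bergfalk and Smythe \cite{bs}, and Iannella and Weinstein \cite{iw} have given a classification by countable structures in dimensions two and three.

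Among the open problems in \cite{bs} is the following one: \emph{what is the Borel complexity of the homeomorphism relation for connected separable infinite-dimensional manifolds?} By a theorem of Henderson, each separable metrizable manifold modelled on an infinite-dimensional Fr\'echet space is homeomorphic to an open subset of $\ell_2$. The parameter space proposed in \cite{bs} is therefore the standard Borel space $O(\ell_2)$ of all such subsets (see Section~\ref{sec:prelim}). As these spaces are not locally compact, the upper bounds known for compacta do not apply to them. Our first result answers the question.

\begin{theorem}\label{thm:hilbert}
The homeomorphism relation on $O(\ell_2)$ is Borel bireducible with the isomorphism of countable graphs. So is its restriction to the connected open sets.
\end{theorem}

In particular, the relation is analytic and not Borel, while each of its classes is Borel.

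Two connected spaces have the \emph{same $n$-type} if their $n$-th Postnikov sections are homotopy equivalent. It has been known since the example of Adams \cite{adams} that the sequence of all $n$-types does not determine the homotopy type, see also \cite{wilkerson}. Our lower bound shows that fixing this whole sequence does not simplify the classification at all.

\begin{theorem}\label{thm:snt}
There is a Borel reduction $G\mapsto U_G$ of the isomorphism of countable graphs to the homeomorphism of connected open subsets of $\ell_2$ such that any two of the sets $U_G$ have the same $n$-type for every $n$.
\end{theorem}

The other principal class of infinite-dimensional manifolds is formed by the \emph{$Q$-manifolds}, the non-empty separable metrizable spaces locally homeomorphic to open subsets of the Hilbert cube $Q=[0,1]^{\mathbb N}$. They are not determined by their homotopy type, so they require a different invariant. Each of them, like every locally compact separable metrizable space, is homeomorphic to a difference $A\setminus B$ of two members of the hyperspace $K(Q)$ of compact subsets of $Q$.

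\begin{theorem}\label{thm:cube}
There is a Borel map $\Theta$ from $K(Q)^2$ to a space of countable structures such that, whenever $A\setminus B$ and $A'\setminus B'$ are $Q$-manifolds,
$$ A\setminus B \textnormal{ is homeomorphic to } A'\setminus B' \quad\Leftrightarrow\quad \Theta(A,B)\cong\Theta(A',B'). $$
Conversely, the isomorphism of countable graphs is Borel reducible to the homeomorphism of contractible open subsets of $Q$.
\end{theorem}

Together with Chapman's complement theorem, this determines the complexity of shape.

\begin{corollary}\label{cor:shape}
The shape equivalence on $K(Q)$ is Borel bireducible with the isomorphism of countable graphs.
\end{corollary}

The proofs rest on classical topological theorems, which are collected in Section~\ref{sec:prelim}. For open subsets of $\ell_2$, the complete invariant is the minimal complex of Eilenberg and Zilber \cite{ez}. For a $Q$-manifold, it is a system of countable sets which records how a fixed list of pieces can be placed in the manifold. The use of local deformations of embeddings to obtain countability goes back to Cheeger and Kister \cite{ck}.

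Bergfalk and Smythe also ask, more broadly, whether orbit equivalence relations bound all classification problems for manifolds over locally compact model spaces. In the appendix we show that they do not, if the transition maps may be prescribed by an arbitrary Borel group.

\section{Preliminaries}\label{sec:prelim}

For a countable relational language and a countably infinite set $\Omega$, the structures with universe $\Omega$ form a Polish space. A map into this space is Borel if each atomic statement holds on a Borel set. Our structures will arise on varying subsets of a fixed countable set. We place them on a common universe by adding infinitely many further points to that set and letting the unused points satisfy no relation. This does not affect isomorphism. Functions are represented by their graphs.

The closed subsets of a Polish space $X$ form a standard Borel space $F(X)$ under the Effros Borel structure \cite[12.C]{kechris}. Passing to complements, we get the standard Borel space $O(X)$ of open subsets of $X$. Its Borel sets are generated by the sets $\{U\in O(X):W\subseteq U\}$, where $W\subseteq X$ is open.

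\begin{theorem}[Henderson \cite{henderson}]\label{thm:henderson}
Two open subsets of $\ell_2$ are homeomorphic if and only if they are homotopy equivalent.
\end{theorem}

We also use the \emph{nerve theorem} \cite[Corollary~4G.3]{hatcher}: if all non-empty finite intersections of members of an open cover of a paracompact space are contractible, then the space is homotopy equivalent to the nerve of the cover.

For a simplicial set $T$, we write $T_n$ for the set of its $n$-simplices, $d_i$ and $s_i$ for the face and degeneracy maps, and $|T|$ for the geometric realization. Kan \cite{kan} associated with $T$ a Kan complex $\Ex^\infty T$ whose realization is homotopy equivalent to $|T|$. It is the increasing union of simplicial sets $\Ex^kT$, where an $n$-simplex of $\Ex^kT$ is a simplicial map into $T$ from the $k$-th barycentric subdivision of the standard $n$-simplex. Thus $\Ex^\infty T$ is countable if $T$ is. For a simplicial subset $T'\subseteq T$, the complex $\Ex^\infty T'$ consists of those simplices of $\Ex^\infty T$ which, as maps, take values in $T'$.

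Two $n$-simplices $x,y$ of a Kan complex $T$ are \emph{homotopic} if they have the same faces and there is $z\in T_{n+1}$ with
$$ d_nz=x,\qquad d_{n+1}z=y,\qquad d_iz=s_{n-1}d_ix\quad(i<n). $$
This is an equivalence relation, and each class contains at most one degenerate simplex. A \emph{minimal subcomplex} $M$ of $T$ is chosen recursively: $M_n$ consists of one simplex from each class whose faces lie in $M_{n-1}$, namely the degenerate one if it exists. For $n=0$, the conditions on faces are void. For the next result, see \cite[\S 9 and \S 16]{may}.

\begin{theorem}[Eilenberg and Zilber, Moore]\label{thm:minimal}
A minimal subcomplex of a Kan complex is a simplicial subset of it. If $M,M'$ are minimal subcomplexes of Kan complexes $T,T'$, then $|T|$ and $|T'|$ are homotopy equivalent if and only if $M$ and $M'$ are isomorphic.
\end{theorem}

We need three results on the Hilbert cube. Let $j:Q\to Q$ be the embedding $j(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$ onto a face. Compact subsets of a face are $Z$-sets, so the second assertion below is the complement theorem.

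\begin{theorem}[Chapman \cite{chapman}]\label{thm:chapman}
\textnormal{(i)} Every $Q$-manifold is homeomorphic to $|K|\times Q$ for a countable locally finite simplicial complex $K$.

\textnormal{(ii)} Compact sets $A,A'\subseteq Q$ have the same shape if and only if $Q\setminus j(A)$ and $Q\setminus j(A')$ are homeomorphic.
\end{theorem}

An \emph{open embedding} is a homeomorphism onto an open subset. Spaces of maps carry the compact-open topology. The following is a part of the deformation principle for $Q$-manifolds.

\begin{theorem}[Fathi and Visetti \cite{fv}]\label{thm:fv}
Let $U$ be an open subset of a $Q$-manifold $M$, and let $C\subseteq U$ be compact. For every open embedding $h:U\to M$ sufficiently close to the inclusion, there are a compact set $C'\subseteq U$ and a continuous path $(h_t)_{t\in[0,1]}$ of open embeddings $U\to M$ such that $h_0=h$, the map $h_1$ is the identity on $C$, and $h_t=h$ on $U\setminus C'$ for all $t$.
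\end{theorem}

Let $H_c(M)$ be the group of those homeomorphisms of $M$ which are the identity outside a compact set. We will apply Theorem~\ref{thm:fv} through its standard consequence.

\begin{lemma}\label{lem:ambient}
In the situation of Theorem~\ref{thm:fv}, there is $u\in H_c(M)$ with $u=h$ on $C$.
\end{lemma}

\begin{proof}
Let $L\subseteq U$ be a compact neighborhood of $C\cup C'$, and let $S=L\setminus\Int L$. All maps $h_t$ agree on $S$. The set $h_t(\Int L)=h_t(L)\setminus h(S)$ is both open and closed in $M\setminus h(S)$. For $z\in\Int L$, the path $t\mapsto h_t(z)$ avoids $h(S)$. It follows that $h_0(\Int L)=h_1(\Int L)$. Put $u=h_0h_1^{-1}$ on $h(L)$, and let $u$ be the identity on $M\setminus h(\Int L)$. These two closed sets meet in $h(S)$, where the definitions agree. So $u\in H_c(M)$, and $u(z)=u(h_1(z))=h(z)$ for $z\in C$.
\end{proof}

\section{Open subsets of the Hilbert space}

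In this section we prove Theorems~\ref{thm:hilbert} and~\ref{thm:snt}, beginning with the upper bound.

Let $B_0,B_1,\dots$ be open balls forming a base of $\ell_2$. For $U\in O(\ell_2)$, let $N(U)$ be the simplicial set whose $n$-simplices are the sequences $i_0\leq\dots\leq i_n$ such that the balls $B_{i_0},\dots,B_{i_n}$ are contained in $U$ and have a common point. Its realization is the nerve of a cover of $U$ by convex open sets, so it is homotopy equivalent to $U$. In particular, $U$ is connected if and only if $N(U)$ is, and the connected sets form a Borel subset of $O(\ell_2)$.

Put $T(U)=\Ex^\infty N(U)$. Each $T(U)$ is a simplicial subset of the countable simplicial set $T(\ell_2)$, whose simplices we enumerate once and for all. Let $M(U)$ be the minimal subcomplex of $T(U)$ in which every class without a degenerate simplex is represented by its first member.

\begin{claim}\label{cl:minimal}
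The map $U\mapsto M(U)$ is a Borel reduction of the homeomorphism relation on $O(\ell_2)$ to the isomorphism of countable simplicial sets.
\end{claim}

\begin{proof}
By Theorems~\ref{thm:henderson} and~\ref{thm:minimal}, the sets $U,U'$ are homeomorphic if and only if $M(U)\cong M(U')$. The faces and degeneracies of $M(U)$ are inherited from $T(\ell_2)$. So it is enough to show that $\{U:x\in M(U)\}$ is Borel for each simplex $x$ of $T(\ell_2)$.

The simplex $x$ is a map from a finite complex into $N(\ell_2)$, and it belongs to $T(U)$ exactly when $B_i\subseteq U$ for the finitely many vertices $i$ in its range. This is a Borel condition. Consequently, for fixed simplices $x,y$, the condition that they lie in $T(U)$ and are homotopic there is Borel, as it asks for one of countably many simplices $z$ to lie in $T(U)$. Now $x\in M(U)$ if and only if
\begin{itemize}
\item $x\in T(U)$ and all faces $d_ix$ belong to $M(U)$, and
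\item either $x$ is degenerate, or no simplex homotopic to $x$ in $T(U)$ is degenerate or precedes $x$.
\end{itemize}
Induction on the dimension of $x$ finishes the proof.
\end{proof}

For the lower bound, we first turn complexes into open sets. Some care is needed here, because a union of a varying family of balls need not depend on the family in a Borel way. By a complex on $\mathbb N$ we mean a family $K$ of non-empty finite subsets of $\mathbb N$ closed under taking non-empty subsets. For $x\in\ell_2$, the set $\sigma(x)=\{i:x_i\geq1\}$ is finite. We define
$$ W_K=\{x\in\ell_2:\sigma(x)\in K \textnormal{ and } x_i>1 \textnormal{ for some } i\}. $$

\begin{claim}\label{cl:open}
The set $W_K$ is open and homotopy equivalent to $|K|$, and the map $K\mapsto W_K$ into $O(\ell_2)$ is Borel.
\end{claim}

\begin{proof}
Since $x_i\to0$, we have $\sigma(y)\subseteq\sigma(x)$ for all $y$ close to $x$. This shows that $W_K$ is open.

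The open sets $V_i=\{x\in W_K:x_i>1\}$ cover $W_K$. Let $\tau\subseteq\mathbb N$ be finite and non-empty, and let $V_\tau=\bigcap_{i\in\tau}V_i$. If $x\in V_\tau$, then $\tau\subseteq\sigma(x)$, so $\tau\in K$. If $\tau\in K$, then $2\cdot\mathbf 1_\tau\in V_\tau$. Moreover, each point $y$ of the segment from $x\in V_\tau$ to $2\cdot\mathbf 1_\tau$ satisfies $\sigma(y)\subseteq\sigma(x)$ and $y_i>1$ for $i\in\tau$. So $V_\tau$ is star-shaped, and the nerve theorem applies.

Every $x\in\ell_2$ can be approximated by finitely supported rational vectors $y$ such that $y_i-1$ has the same sign as $x_i-1$ for every $i$. Such a vector $y$ belongs to $W_K$ if and only if $x$ does. Hence an open set is contained in $W_K$ as soon as its finitely supported rational vectors are. This is a Borel condition on $K$.
\end{proof}

Next, we hide a graph in a sequence of relations all of whose finite parts are generic. The construction is modelled on the towers of Kat\v{e}tov \cite{katetov}. By a \emph{color} we mean a subset of $\{2,3,\dots\}$. Put $V^0=\mathbb N$. Let $V^{k+1}$ be obtained from $V^k$ by adding a new point $v_{k,\varphi}$ for each function $\varphi$ from a finite subset of $V^k$ to the set of finite colors. The set $V=\bigcup_kV^k$ is countable.

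Given a graph $G$ on $\mathbb N$, we color the two-element subsets of $V$. Fix two distinct infinite colors. A pair contained in $V^0$ gets the first one if it is an edge of $G$, and the second one otherwise. A pair $\{v_{k,\varphi},w\}$ with $w$ in the domain of $\varphi$ gets the color $\varphi(w)$. All remaining pairs get the empty color. For $n\geq2$, let $R_n^G$ be the set of pairs whose color contains $n$.

\begin{claim}\label{cl:colors}
Let $G,G'$ be graphs on $\mathbb N$. The structures $(V,(R_n^G)_{n\geq2})$ and $(V,(R_n^{G'})_{n\geq2})$ are isomorphic if and only if $G\cong G'$. For each $n$, the structures $(V,R_2^G,\dots,R_n^G)$ and $(V,R_2^{G'},\dots,R_n^{G'})$ are always isomorphic.
\end{claim}

\begin{proof}
An isomorphism $\pi$ of $G$ onto $G'$ extends recursively by $\pi(v_{k,\varphi})=v_{k,\varphi\circ\pi^{-1}}$ to a color-preserving permutation of $V$. Conversely, a color-preserving permutation maps $V^0$ onto itself, since $V^0$ is the union of the pairs with an infinite color. Its restriction to $V^0$ is an isomorphism of the graphs.

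Given a finite set $F\subseteq V$ and a function $\varphi$ from $F$ to the subsets of $\{2,\dots,n\}$, there is a point $v\in V\setminus F$ such that $\{v,w\}$ has the color $\varphi(w)$ for every $w\in F$. This holds for both graphs, so the second assertion follows by the back-and-forth method.
\end{proof}

We now encode these relations in homotopy groups. Let $\Gamma=\bigoplus_{v\in V}S_v$, where each $S_v$ is a copy of the alternating group on five letters. For a pair $\{v,w\}\subseteq V$, the group ring $\mathbb Z[S_v\times S_w]$ is a $\Gamma$-module through the projection of $\Gamma$ onto $S_v\times S_w$. Put
$$ A_n^G=\bigoplus_{\{v,w\}\in R_n^G}\mathbb Z[S_v\times S_w],\qquad n\geq2. $$
The group $S_v$ acts trivially on each summand whose index does not contain $v$. Therefore, for distinct $v,w\in V$,
\begin{equation}\label{eq:recover}
\{v,w\}\in R_n^G \quad\Leftrightarrow\quad (s-1)(t-1)A_n^G\neq0 \textnormal{ for some } s\in S_v,\ t\in S_w.
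\end{equation}

Consider the chain complex with $A_n^G$ in degree $n\geq2$, with $0$ in the other degrees, and with zero differentials. Let $Y^G$ be the simplicial abelian group assigned to it by the Dold--Kan correspondence \cite[\S 22]{may}. Its group of $k$-simplices is a finite direct sum of copies of $A_2^G,\dots,A_k^G$, and $\pi_n(Y^G)=A_n^G$ naturally. In particular, $Y^G$ is simply connected and $\Gamma$ acts on it. Let $E\Gamma$ be the contractible simplicial set with $(E\Gamma)_k=\Gamma^{k+1}$, on which $\Gamma$ acts freely, and put
$$ X^G=(E\Gamma\times Y^G)/\Gamma. $$
The universal cover of $|X^G|$ is $|E\Gamma\times Y^G|$. So $|X^G|$ is connected, its fundamental group is $\Gamma$, and its $n$-th homotopy group is the $\Gamma$-module $A_n^G$.

\begin{claim}\label{cl:types}
The spaces $|X^G|$ and $|X^{G'}|$ are homotopy equivalent if and only if $G\cong G'$. They always have the same $n$-type for every $n$.
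\end{claim}

\begin{proof}
A permutation of $V$ which maps each $R_n^G$ onto $R_n^{G'}$ induces an automorphism of $\Gamma$ and compatible isomorphisms $A_n^G\to A_n^{G'}$, hence an isomorphism $X^G\to X^{G'}$. By Claim~\ref{cl:colors}, such a permutation exists if $G\cong G'$.

Conversely, a homotopy equivalence induces an automorphism $\alpha$ of $\Gamma$ together with $\alpha$-equivariant isomorphisms $A_n^G\to A_n^{G'}$ for all $n\geq2$. The groups $S_v$ are non-abelian and simple, so they are precisely the minimal normal subgroups of $\Gamma$. Thus $\alpha(S_v)=S_{\pi(v)}$ for a permutation $\pi$ of $V$. By \eqref{eq:recover}, $\pi$ maps $R_n^G$ onto $R_n^{G'}$ for every $n$, and Claim~\ref{cl:colors} gives $G\cong G'$.

Finally, let $X^{G,n}$ be constructed like $X^G$, with $A_k^G$ replaced by $0$ for $k>n$. The projection $X^G\to X^{G,n}$ induces isomorphisms of the homotopy groups in degrees at most $n$, and the higher homotopy groups of $X^{G,n}$ vanish. So $|X^{G,n}|$ is the $n$-th Postnikov section of $|X^G|$. By the second part of Claim~\ref{cl:colors}, $X^{G,n}$ is isomorphic to $X^{G',n}$.
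\end{proof}

It remains to put the pieces together. Let $X^*$ be the countable simplicial set which the same construction produces when every $R_n$ consists of all pairs. Then $X^G\subseteq X^*$, and whether a given simplex of $X^*$ belongs to $X^G$ depends only on finitely many pairs of vertices of $G$. Forgetting the degeneracy maps turns a simplicial set into a $\Delta$-complex with a homotopy equivalent realization \cite[Proposition~A.1]{segal}, and the second barycentric subdivision of a $\Delta$-complex is a simplicial complex. Applied to $X^*$, these operations give a countable simplicial complex, which we regard as a complex on $\mathbb N$. Applied to $X^G$, they give a subcomplex $K^G$ which depends continuously on $G$.

By Claims~\ref{cl:open} and~\ref{cl:types} and Theorem~\ref{thm:henderson}, the sets $U_G=W_{K^G}$ have all the properties required in Theorem~\ref{thm:snt}. Theorem~\ref{thm:hilbert} follows from this and Claim~\ref{cl:minimal}.

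\section{Hilbert cube manifolds}

Let $\mathcal O$ be the countable family of all non-empty spaces $(|P|\setminus|P_0|)\times Q$, where $P$ is a finite complex on $\mathbb N$ and $P_0$ is a subcomplex. Each member of $\mathcal O$ is a $Q$-manifold by West's product theorem, see \cite{chapman}. By Theorem~\ref{thm:chapman}(i), every compact subset of a $Q$-manifold lies in a relatively compact open set homeomorphic to a member of $\mathcal O$. Indeed, one can take the product of $Q$ with a finite union of open stars of vertices.

For $O\in\mathcal O$ and a $Q$-manifold $M$, let $\Emb(O,M)$ be the space of open embeddings $O\to M$ with relatively compact range. It is separable and metrizable. For all $O,O'\in\mathcal O$, we fix a countable dense set $D(O,O')\subseteq\Emb(O,O')$. In each $O\in\mathcal O$, we also fix an increasing sequence of compact sets whose interiors cover $O$.

A \emph{piece} is a pair $a=(O_a,C_a)$, where $O_a\in\mathcal O$ and $C_a$ is a member of the sequence fixed in $O_a$. An \emph{arrow} from a piece $a$ to a piece $b$ is a map $e\in D(O_a,O_b)$ with $e(C_a)\subseteq\Int C_b$. There are countably many pieces and arrows.

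For a $Q$-manifold $M$, a piece $a$ and $f,f'\in\Emb(O_a,M)$, we write
$$ f\sim_af' \quad\Leftrightarrow\quad uf=f' \textnormal{ on } C_a \textnormal{ for some } u\in H_c(M). $$
This is an equivalence relation. We denote the class of $f$ by $[f]_a$ and the set of all classes by $F_a(M)$. An arrow $e$ from $a$ to $b$ induces a map
$$ e^*:F_b(M)\to F_a(M),\qquad [f]_b\mapsto[fe]_a, $$
which is well defined because $e(C_a)\subseteq C_b$. Let $\mathcal F(M)$ be the structure formed by the disjoint sorts $F_a(M)$ and the maps $e^*$.

\begin{claim}\label{cl:countable}
The classes of $\sim_a$ are open in $\Emb(O_a,M)$. Consequently, $\mathcal F(M)$ is countable.
\end{claim}

\begin{proof}
If $f'$ is close to $f$, then $f'f^{-1}$ is an open embedding of $f(O_a)$ into $M$ close to the inclusion. By Lemma~\ref{lem:ambient}, it agrees on $f(C_a)$ with a member of $H_c(M)$, that is, $f\sim_af'$. A separable space has only countably many disjoint non-empty open subsets.
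\end{proof}

\begin{claim}\label{cl:complete}
Two $Q$-manifolds $M$ and $N$ are homeomorphic if and only if $\mathcal F(M)\cong\mathcal F(N)$.
\end{claim}

\begin{proof}
A homeomorphism induces an isomorphism by composition. Conversely, let $\theta:\mathcal F(M)\to\mathcal F(N)$ be an isomorphism. We call a triple $(a,f,g)$ \emph{matched} if $a$ is a piece, $f\in\Emb(O_a,M)$, $g\in\Emb(O_a,N)$ and $\theta[f]_a=[g]_a$. Such triples exist, and each of them determines the homeomorphism $gf^{-1}$ of the open set $f(\Int C_a)$ onto the open set $g(\Int C_a)$.

Let $(a,f,g)$ be matched and let $L\subseteq M$ be compact. We will find a matched triple $(b,f',g')$ and an arrow $e$ from $a$ to $b$ such that
\begin{equation}\label{eq:extend}
f'e=f \textnormal{ on } C_a,\qquad g'e=g \textnormal{ on } C_a,\qquad L\subseteq f'(\Int C_b).
\end{equation}
Choose $O\in\mathcal O$ and $h\in\Emb(O,M)$ whose range contains $L\cup\overline{f(O_a)}$. Then $h^{-1}f\in\Emb(O_a,O)$. By Claim~\ref{cl:countable}, applied to the $Q$-manifold $O$, the class of $h^{-1}f$ contains some $e\in D(O_a,O)$. So there is $u\in H_c(O)$ with $ue=h^{-1}f$ on $C_a$. The map $f'=hu$ has the same range as $h$, and $f'e=f$ on $C_a$. Take a piece $b$ with $O_b=O$ such that $\Int C_b$ contains $e(C_a)\cup(f')^{-1}(L)$. Then $e$ is an arrow from $a$ to $b$.

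Pick any $g''$ with $[g'']_b=\theta[f']_b$. Since $\theta$ commutes with $e^*$, we have
$$ [g''e]_a=\theta[f'e]_a=\theta[f]_a=[g]_a. $$
Hence $vg''e=g$ on $C_a$ for some $v\in H_c(N)$. The map $g'=vg''$ lies in the class $[g'']_b$, so $(b,f',g')$ is matched and \eqref{eq:extend} holds.

By \eqref{eq:extend}, the homeomorphism determined by $(b,f',g')$ extends the one determined by $(a,f,g)$, and its domain contains $L$. By symmetry, we can also extend so that the range contains a given compact subset of $N$. Alternating these steps along compact exhaustions of $M$ and $N$, we get an increasing sequence of homeomorphisms between open sets whose union is a homeomorphism of $M$ onto $N$.
\end{proof}

We have to show that $\mathcal F(M)$ can be computed from $M$ in a Borel way. We will avoid selecting triangulations. Instead, we define a canonical copy of $\mathcal F(M)$, compute it from arbitrary auxiliary data, and then remove the data by the separation theorem.

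Let $\mathcal M$ be the set of pairs $(A,B)\in K(Q)^2$ for which $M=A\setminus B$ is a $Q$-manifold. For each piece $a$, fix a base $(W_{a,i})_{i\in\mathbb N}$ of the Polish space $C(O_a,Q)$. We say that $(a,i)$ is a \emph{name} of a class $c\in F_a(M)$ if
$$ \emptyset\neq W_{a,i}\cap\Emb(O_a,M)\subseteq c. $$
Every class has a name by Claim~\ref{cl:countable}. Replacing each class by its name with the least $i$, we obtain a copy $\Theta_0(A,B)$ of $\mathcal F(M)$ on a subset of a fixed countable set.

An \emph{exhaustion} of $(A,B)\in K(Q)^2$ is a sequence $w=(O_n,h_n)_{n\in\mathbb N}$, where $O_n\in\mathcal O$ and $h_n$ is an open embedding of $O_n$ into $A\setminus B$, such that the closure of $h_n(O_n)$ in $Q$ lies in $h_{n+1}(O_{n+1})$ and $\bigcup_nh_n(O_n)=A\setminus B$. A pair has an exhaustion exactly when it belongs to $\mathcal M$. We regard $w$ as a sequence in the Polish space $\bigsqcup_{O\in\mathcal O}C(O,Q)$.

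\begin{claim}\label{cl:borel}
The set $\mathcal E$ of triples $(A,B,w)$ such that $w$ is an exhaustion of $(A,B)$ is Borel, and the map $(A,B,w)\mapsto\Theta_0(A,B)$ is Borel on $\mathcal E$.
\end{claim}

\begin{proof}
Fix a compatible metric $d$ on $Q$. For $O\in\mathcal O$, let $L,L'$ range over a countable family of compact subsets of $O$ containing a neighborhood base at every point. A continuous map $h:O\to Q$ is an open embedding into $A\setminus B$ if and only if
\begin{itemize}
\item $h(L)\subseteq A\setminus B$ for every $L$,
\item $h(L)\cap h(L')=\emptyset$ whenever $L\cap L'=\emptyset$,
\item whenever $L\subseteq\Int L'$, there is $k\geq1$ such that $h(L')$ contains the set $\{z\in A:d(z,h(L))\leq1/k\}$.
\end{itemize}
These are Borel conditions. The remaining requirements on $w$ say that $\overline{h_n(O_n)}$ lies in the image under $h_{n+1}$ of one of the compact sets fixed in $O_{n+1}$, and that each compact set $\{z\in A:d(z,B)\geq1/k\}$ lies in some image of this kind. So $\mathcal E$ is Borel.

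Let $(A,B,w)\in\mathcal E$ and $M=A\setminus B$. The range of any $f\in\Emb(O_a,M)$ is relatively compact in some $h_n(O_n)$. Hence the maps
\begin{equation}\label{eq:dense}
h_ne,\qquad n\in\mathbb N,\ e\in D(O_a,O_n),
\end{equation}
are dense in $\Emb(O_a,M)$. They can be enumerated by Borel functions of $w$.

Let $f,f'\in\Emb(O_a,M)$ depend on $(A,B,w)$ in a Borel way. Every member of $H_c(M)$ is supported in some $h_k(O_k)$, and every member of $H_c(h_k(O_k))$ extends to $M$ by the identity. Therefore $f\sim_af'$ if and only if, for some $k$, the ranges of $f$ and $f'$ are relatively compact in $h_k(O_k)$ and
$$ h_k^{-1}f\sim_ah_k^{-1}f' \quad\textnormal{in } \Emb(O_a,O_k). $$
The map $h_k^{-1}f$ is the unique solution $g$ of the equation $h_kg=f$, so it depends on the data in a Borel way, and so does $h_k^{-1}f'$. For each fixed $O\in\mathcal O$, the relation $\sim_a$ on $\Emb(O_a,O)$ is, by Claim~\ref{cl:countable}, the trace of a fixed open subset of $C(O_a,O)^2$. It follows that $f\sim_af'$ is a Borel condition on $\mathcal E$.

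As the classes are open, $(a,i)$ is a name if and only if $W_{a,i}$ contains some of the maps \eqref{eq:dense} and all those which it contains are equivalent. Two names denote the same class if and only if they contain equivalent maps of the form \eqref{eq:dense}. Finally, for an arrow $e$ from $a$ to $b$, the map $e^*$ sends the class named $(b,l)$ to the class named $(a,i)$ if and only if $f'e\sim_af$ for some $f'\in W_{b,l}$ and $f\in W_{a,i}$ from the respective dense sets. All these conditions are Borel, and they determine $\Theta_0(A,B)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:cube}. For each of the countably many atomic statements, consider the set of $(A,B)\in\mathcal M$ for which it holds in $\Theta_0(A,B)$ and the set of those for which it fails. By Claim~\ref{cl:borel}, these disjoint sets are analytic, so they can be separated by a Borel set \cite[Theorem~14.7]{kechris}. The separating sets define a Borel map $\Theta$ on $K(Q)^2$ which agrees with $\Theta_0$ on $\mathcal M$. By Claim~\ref{cl:complete}, it has the required property.

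For $A\in K(Q)$, the open set $Q\setminus j(A)$ is star-shaped with respect to $(1,1,\dots)$. By Theorem~\ref{thm:chapman}(ii), the map $A\mapsto Q\setminus j(A)$ thus reduces the shape equivalence to the homeomorphism of contractible open subsets of $Q$. Two zero-dimensional compacta have the same shape if and only if they are homeomorphic, because the space of components is a shape invariant. By Camerlo and Gao \cite{cg}, the isomorphism of countable graphs is Borel reducible to the homeomorphism of closed subsets of the Cantor set. This proves the second part of Theorem~\ref{thm:cube}, as well as Corollary~\ref{cor:shape}.

\section{Comments and questions}

\begin{remark}
Homotopy equivalent open subsets of $\ell_2$ are even diffeomorphic, see \cite{bk,ee}. So Theorems~\ref{thm:hilbert} and~\ref{thm:snt} hold for the diffeomorphism relation too.
\end{remark}

Theorem~\ref{thm:cube} applies to $Q$-manifolds presented as arbitrary locally compact spaces. It is tempting to expect that Theorem~\ref{thm:hilbert} likewise applies to Hilbert manifolds presented as arbitrary Polish spaces. This is false, so the choice of the parameter space in \cite{bs} matters.

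\begin{proposition}
There is a Borel family of closed subsets of a Polish space, each homeomorphic to $\ell_2$ or to the disjoint union of two copies of $\ell_2$, on which the homeomorphism relation is not Borel reducible to any orbit equivalence relation.
\end{proposition}

\begin{proof}
We regard the elements of the Fr\'echet space $Z=\prod_{n\geq0}\ell_1(\mathbb N^n)$ as functions on $\mathbb N^{<\mathbb N}$. Let $A$ consist of the non-negative $\mu\in Z$ with $\mu(\emptyset)=1$ and $\mu(s)=\sum_k\mu(s^\frown k)$ for all $s$. For a tree $T$ on $\mathbb N$, let $B_T$ consist of the elements of $Z$ vanishing outside $T$. Both sets are closed and convex. The members of $A$ correspond to the Borel probability measures on $\mathbb N^{\mathbb N}$, so $A$ meets $B_T$ if and only if $T$ has an infinite branch.

Put $M_T=(A\cup B_T)\times\ell_2$. The map $T\mapsto M_T\in F(Z\times\ell_2)$ is Borel, since the finitely supported rational elements of $B_T$ are dense in it. The sets $A$ and $B_T$ are absolute retracts. If they meet, then their intersection is an absolute retract, and hence so is their union. By Toru\'nczyk \cite{torunczyk}, the product of a Polish absolute retract with $\ell_2$ is homeomorphic to $\ell_2$. Thus $M_T$ is one copy of $\ell_2$ if $T$ is ill-founded, and two copies otherwise. The set of ill-founded trees is not Borel, whereas the orbits of Borel actions of Polish groups are.
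\end{proof}

The manifolds in Theorem~\ref{thm:snt} have infinitely generated homotopy groups. At the other extreme, if $U$ is connected and all its homotopy groups are finite, then $M(U)$ has finitely many simplices in each dimension. By K\"onig's lemma, the isomorphism types of its finite truncations then form a complete invariant, and so these manifolds are classified by real numbers. We do not know what happens in between.

\begin{question}
What is the Borel complexity of the homeomorphism of simply connected open subsets of $\ell_2$ all of whose homotopy groups are finitely generated?
\end{question}

\appendix

\section{Prescribed transition maps}

Let $\Gamma$ be a group of affine transformations of $\mathbb R^3$. A \emph{$\Gamma$-manifold} is a manifold with an atlas whose transition maps agree locally with members of $\Gamma$. An \emph{isomorphism} of $\Gamma$-manifolds is a homeomorphism which has the same form in the charts. An analytic equivalence relation is \emph{complete} if every analytic equivalence relation is Borel reducible to it. Such relations exist, see \cite{lr}, and by \cite{kl} they are not Borel reducible to any orbit equivalence relation.

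For $x\in\mathbb R$, let $M_x$ be the quotient of $\mathbb R^3$ by the translations along $\mathbb Z\cdot(1,x,0)$. It has an atlas formed by the slabs $(0,\frac23)\times\mathbb R^2$ and $(\frac12,\frac76)\times\mathbb R^2$, with transition maps which are locally translations and depend continuously on $x$.

\begin{theorem}
There is a Borel group $\Gamma$ of affine transformations of $\mathbb R^3$, containing all translations, such that the isomorphism of the $\Gamma$-manifolds $M_x$, $x\in\mathbb R$, is a complete analytic equivalence relation.
\end{theorem}

\begin{proof}
Let $P\subseteq\mathbb R$ be a Cantor set which is linearly independent over $\mathbb Q$, see \cite[19.2]{kechris}, and let $E$ be a complete analytic equivalence relation on $P$. Choose Borel maps $\alpha,\beta:P\to P$ with $E=\{(\alpha(z),\beta(z)):z\in P\}$. Let $B$ be the subgroup of $\mathbb R^2$ generated by the vectors $(\beta(z)-\alpha(z),z)$, $z\in P$. Their second coordinates are independent, so each element of $B$ has a unique expression as an integer combination of them. Thus $B$ is an injective Borel image of a standard Borel space, and it is Borel.

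The projection $A$ of $B$ to the first coordinate is the analytic group generated by the differences $y-x$ with $xEy$. For $x,y\in P$, we have
\begin{equation}\label{eq:coset}
y-x\in A\quad\Leftrightarrow\quad xEy.
\end{equation}
Indeed, the group generated by $P$ is free abelian on $P$, and its natural homomorphism onto the free abelian group on $P/E$ vanishes on $A$.

Let $\Gamma$ consist of the affine maps with linear part
$$ L_{a,b}(r,s,t)=(r,\ s+ar,\ e^bt),\qquad(a,b)\in B. $$
Since $L_{a,b}L_{a',b'}=L_{a+a',b+b'}$, this is a Borel group. An isomorphism of $M_x$ onto $M_y$ lifts to a homeomorphism of $\mathbb R^3$ which agrees locally with members of $\Gamma$. By connectedness, the lift is a single member of $\Gamma$, and it conjugates the two groups of deck transformations. Conversely, every such member induces an isomorphism. Hence $M_x$ and $M_y$ are isomorphic if and only if
$$ L_{a,b}(1,x,0)=(1,x+a,0) $$
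equals $\pm(1,y,0)$ for some $(a,b)\in B$, that is, if and only if $y-x\in A$. This relation is analytic, and by \eqref{eq:coset} its restriction to $P$ is $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{An example in homotopy theory}, Proc. Cambridge Philos. Soc. 53 (1957), 922--923.

\bibitem{bs} J. Bergfalk and I. B. Smythe, \emph{Manifold classification from the descriptive viewpoint}, arXiv:2512.24996.

\bibitem{bk} D. Burghelea and N. H. Kuiper, \emph{Hilbert manifolds}, Ann. of Math. 90 (1969), 379--417.

\bibitem{cg} R. Camerlo and S. Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. 353 (2001), 491--518.

\bibitem{chapman} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{ck} J. Cheeger and J. M. Kister, \emph{Counting topological manifolds}, Topology 9 (1970), 149--151.

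\bibitem{ee} J. Eells and K. D. Elworthy, \emph{Open embeddings of certain Banach manifolds}, Ann. of Math. 91 (1970), 465--485.

\bibitem{ez} S. Eilenberg and J. A. Zilber, \emph{Semi-simplicial complexes and singular homology}, Ann. of Math. 51 (1950), 499--513.

\bibitem{fv} A. Fathi and Y. M. Visetti, \emph{Deformation of open embeddings of $Q$-manifolds}, Trans. Amer. Math. Soc. 224 (1976), 427--435.

\bibitem{fs} H. Friedman and L. Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem{gao} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{henderson} D. W. Henderson, \emph{Infinite-dimensional manifolds are open subsets of Hilbert space}, Topology 9 (1970), 25--33.

\bibitem{hk} G. Hjorth and A. S. Kechris, \emph{The complexity of the classification of Riemann surfaces and complex manifolds}, Illinois J. Math. 44 (2000), 104--137.

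\bibitem{iw} M. Iannella and V. Weinstein, \emph{Borel classification of simplicial complexes and non-compact $2$- and $3$-manifolds}, arXiv:2608.16400.

\bibitem{kan} D. M. Kan, \emph{On c.s.s. complexes}, Amer. J. Math. 79 (1957), 449--476.

\bibitem{katetov} M. Kat\v{e}tov, \emph{On universal metric spaces}, in: General topology and its relations to modern analysis and algebra VI (Prague, 1986), Heldermann, 1988, 323--330.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{kl} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997), 215--242.

\bibitem{kv} P. Krupski and B. Vejnar, \emph{The complexity of homeomorphism relations on some classes of compacta}, J. Symbolic Logic 85 (2020), 733--748.

\bibitem{lr} A. Louveau and C. Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

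\bibitem{may} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{segal} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{torunczyk} H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem{wilkerson} C. Wilkerson, \emph{Classification of spaces of the same $n$-type for all $n$}, Proc. Amer. Math. Soc. 60 (1976), 279--285.

\bibitem{zielinski} J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016), 635--645.

\end{thebibliography}

\end{document}
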